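\documentclass{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{enumerate}

\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Proper embeddings by branch points and shears]
{Proper holomorphic embeddings into $\C^2$ with arbitrary topology, by branch points and shears}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alarc\'on and L\'opez proved that every open Riemann surface contains a homeomorphic domain, of hyperbolic type, which embeds properly and holomorphically in $\C^2$. We give a short proof based on Mergelyan's theorem, the Riemann mapping theorem and the maximum principle. The domain is an increasing union of branched coverings of discs. A handle is added by inserting one branch point, and the boundary is moved outwards by one shear. A supplementary section recovers their approximation theorem as well.
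\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every open Riemann surface is biholomorphic to a closed complex curve in $\C^3$ \cite{Na,Bi}. The Forster--Bell--Narasimhan conjecture predicts the same in $\C^2$ \cite{BN}. To our knowledge it is unsettled.

The conjecture holds for the disc \cite{Steh} and for finitely connected planar domains with no isolated boundary points \cite{GS}. \v{C}erne and Forstneri\v{c} \cite{CF} realized the interior of every compact orientable bordered surface as a closed complex curve in $\C^2$. Building on the work of Wold \cite{W1,W2}, Forstneri\v{c} and Wold \cite{FW} showed that the interior of a compact bordered Riemann surface embeds properly in $\C^2$ as soon as the compact surface embeds. Alarc\'on and L\'opez \cite{AL} then removed all restrictions on the topology. The purpose of this note is to give an elementary proof of their result.

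\begin{quote}
{\bf Main Theorem} (Alarc\'on--L\'opez). {\em Every open Riemann surface $\Ncal$ contains a domain $\Mcal$ which is homeomorphic to $\Ncal$ and admits a proper holomorphic embedding into $\C^2$. One can take $\Mcal$ of hyperbolic conformal type.

Consequently, every open orientable surface is homeomorphic to a smooth closed complex curve in $\C^2$.}
\end{quote}

The proof in \cite{AL} and the streamlined one by Alarc\'on and Forstneri\v{c} \cite{AF} push the boundary of an {\em arbitrary} embedded bordered surface out of a large ball. They expose boundary points, send them to infinity by a rational shear, establish polynomial convexity, and apply a lemma of Wold \cite{W1} which rests on Anders\'en--Lempert theory.

Our proof of the Main Theorem needs none of these steps. We use only embeddings $(f,g)$ in which one component, say $f$, is a branched covering of a disc. For these, the boundary is pushed out by adding a high power of $f$ to $g$, and the result is again of this kind, with the two components exchanged. The point is that a handle can be attached without leaving this class. We insert a simple branch point of $f$ by cutting and regluing two sheets, and we carry the resulting abstract surface back into $\Ncal$ by Mergelyan's theorem.

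The closest earlier argument is that of \cite[Section 2]{CF}, for finite topology. There the fibres of a branched covering are separated over a thin neighborhood of an arc, which is then uniformized; we borrow this device. Alternating shears in the two coordinate directions is a known method; see \cite{DE,GS,Sten,Gl}. The correspondence between bands and simple branch points is classical, and appears for plane curves in Rudolph's work \cite{Ru}. The recursion over an exhaustion follows \cite{AL}. What we add is the handle step just described.

The proof of the Main Theorem is complete at the end of Section \ref{sec:theorem}. In \cite{AL} it is deduced from an approximation theorem for arbitrary initial embeddings. We prove that statement too (Theorem \ref{th:general}), again without exposing points or using Wold's lemma. Only this supplement involves polynomial hulls.

\section{Preliminaries}\label{sec:prelim}

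We write $\|\cdot\|$ for the Euclidean norm, and $\D(r)\subset\C$ and $\B(r)\subset\C^2$ for the open disc and ball of radius $r$ about the origin. Surfaces are connected, and $\Ncal$ is an open Riemann surface. A {\em region} is a compact connected domain with smooth boundary. It is {\em Runge} if its complement has no relatively compact component. A map on a compact set is called holomorphic, or a holomorphic embedding, if it extends to such a map on a neighborhood.

For regions $A,B\subset\Ncal$ we write $A\prec B$ if $A\subset B^\circ$ and the inclusion is a homotopy equivalence. In that case $H_*(B-A^\circ,\partial A)=0$ by excision, so $B-A^\circ$ consists of annuli, each joining a curve of $\partial A$ to a curve of $\partial B$. Shrinking these annuli gives an isotopy of $\Ncal$ which carries $B$ onto $A$ and is stationary on any prescribed compact subset of $A^\circ$.

A region $V$ is an {\em elementary extension} of a region $M\subset V^\circ$ if either $M\prec V$, or $M\cup\gamma\hookrightarrow V$ is a homotopy equivalence for some smooth arc $\gamma\subset V^\circ$ which meets $M$ exactly at its two endpoints, transversally.

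Every Runge region is the first term of an exhaustion of $\Ncal$ by successive elementary extensions. Indeed, in an exhaustion by Runge regions each component of the layer between two consecutive terms meets the boundaries of both. Such a layer is built from a collar by attaching $1$-handles only, and we attach them one at a time.

\begin{lemma}\label{lem:sublevel}
Let $A\prec B$, let $F:B\to\C$ be holomorphic, and let $R>\max_A|F|$ be a regular value of $|F|$. If the component $M$ of $\{|F|\le R\}$ containing $A$ misses $\partial B$, then $M$ is a region and $A\prec M\prec B$.
\end{lemma}

\begin{proof}
Each curve of $\partial M$ lies in an annulus of $B-A^\circ$ and hence separates $B$. The connected set $M$ lies on the side containing $A$, and $|F|>R$ just on the other side. By the maximum principle, the curve cannot bound a disc in the annulus. So it is essential, and no point of $M$ lies beyond it. Thus each annulus contains exactly one curve of $\partial M$, and that curve is essential.
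\end{proof}

\begin{definition}
A compact set $S$ in an open Riemann surface is {\em admissible} if it is the union of a region $S_0$ and finitely many pairwise disjoint smooth arcs, each meeting $S_0$ only at one or both endpoints, transversally. A map on $S$ is {\em admissible} if it is smooth on the arcs and agrees near $S_0$ with a holomorphic map.
\end{definition}

We use Mergelyan's theorem in the following form, which is also the one quoted in \cite{AL}.

\begin{theorem}[{see \cite[Theorem 3.2]{Fo}}]\label{th:mergelyan}
Every admissible map from an admissible set $S$ to a complex manifold is a limit, in $\Ccal^1(S)$, of maps holomorphic on neighborhoods of $S$.
\end{theorem}

If the given map is an injective immersion of $S$, then all close approximants are holomorphic embeddings of $S$. This is the usual $\Ccal^1$-stability of embeddings. It applies because nearby points of $S$ are joined in $S$ by paths of length comparable to their distance.

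\section{Main Lemma}\label{sec:lemma}

\begin{definition}\label{def:special}
Let $r>0$. A holomorphic embedding $X:M\to\C^2$ of a region is {\em $r$-special} if one of its two components, $f$, satisfies $|f|=r$ and $df\neq0$ on $\partial M$. Then $f:M\to\overline{\D}(r)$ is a finite branched covering. The {\em degree} of a curve of $\partial M$ is the number of times that $f$ wraps it around $\partial\D(r)$.
\end{definition}

The next lemma adds a collar or a handle to a special embedding and makes its radius as large as we please.

\begin{lemma}\label{lem:main}
Let $X:M\to\C^2$ be $r$-special and let $V\subset\Ncal$ be an elementary extension of $M$. Assume that $M\prec V$, or that every curve of $\partial M$ has degree at least $2$.

Then, given $\xi\in(0,r)$ and $\hat r>r$, there are a region $\hat M$ and a holomorphic embedding $\hat X:\hat M\to\C^2$ such that:
\begin{enumerate}[{\rm ({L}.1)}]
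\item $M\subset\hat M^\circ$ and $\hat M\prec V$,
\item $\|\hat X-X\|<\xi$ on $M$,
\item $\hat X$ is $R$-special for some $R>\hat r$, and every curve of $\partial\hat M$ has degree at least $2$,
\item $\|\hat X\|>r-\xi$ on $\hat M-M^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging coordinates if necessary, write $X=(f,g)$ with $f$ as in Definition \ref{def:special}. Take $r<r_1<r_2<r_3$ with $r_3$ close to $r$, and let $U$ be the component of $\{|f|<r_3\}$ containing $M$. Then $U\subset V^\circ$, $X$ embeds $U$, and $f:U\to\D(r_3)$ is proper, with all its critical points in $M^\circ$. Put $U_t=\{p\in U: |f(p)|\le t\}$, so that $U_r=M$.

\medskip
\noindent{\bf Step 1: adding the handle.} We construct a domain $W$, a Jordan domain $\Omega\subset\C$ and a holomorphic embedding $X_1=(f_1,g_1):W\to\Omega\times\C$ such that:
\begin{enumerate}[{\rm ({a}.1)}]
\item $M\subset W\subset V^\circ$, and $W\hookrightarrow V$ is a homotopy equivalence,
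\item $f_1:W\to\Omega$ is proper and has finitely many critical points,
\item $\|X_1-X\|<\xi/2$ on $M$, and $|f_1|>r-\xi$ on $W-M^\circ$.
\end{enumerate}
If $M\prec V$, take $W=U$, $\Omega=\D(r_3)$ and $X_1=X$. Assume now that $V$ has an extra handle.

Let $\ell_1,\dots,\ell_d\subset U$ be the lifts by $f$ of the segment $[r_1,r_2]$, and let $q_i\in\ell_i$ be the endpoint over $r_2$. Since $g$ separates the points of $f^{-1}(r)$ and $r_3$ is close to $r$, the sets $g(\ell_i)$ lie in the interiors of pairwise disjoint closed discs $\Delta_i\subset\C$.

Represent the handle by an arc $\gamma\subset V^\circ$ attached to $U_{r_2}$. Every curve of $\partial U_{r_2}$ contains at least two of the points $q_i$. So, after sliding the ends of $\gamma$ along $\partial U_{r_2}$ and relabelling, we may assume that $\gamma$ joins $q_1$ to $q_2$ and that $\ell_1\cup\gamma\cup\ell_2$ is a smooth arc. The inclusion of
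\[
T_0=U_{r_1}\cup(\ell_1\cup\gamma\cup\ell_2)\cup\ell_3\cup\dots\cup\ell_d
\]
in $V$ is a homotopy equivalence.

Cut $U$ along the two lifts of $[r_2,r_3)$ which start at $q_1$ and $q_2$, and reglue the edges crosswise. This gives an abstract Riemann surface $\Sigma$ with a proper holomorphic map $f:\Sigma\to\D(r_3)$. Over $\D(r_2)$ nothing has changed. The points $q_1$ and $q_2$ have merged into a simple critical point $q$, which is the only new one. In a coordinate $\zeta$ at $q$ with $f=r_2-\zeta^2$, the arc $\beta=\ell_1\cup\ell_2\subset\Sigma$ is the real axis, so it is smooth. Set $K=\overline{\D}(r_1)\cup[r_1,r_2]$. Then
\[
T=f^{-1}(K)=U_{r_1}\cup\beta\cup\ell_3\cup\dots\cup\ell_d
\]
is an admissible subset of $\Sigma$.

We define admissible maps $\iota:T\to V^\circ$ and $g_0:T\to\C$. Off $\beta$, and near the ends of $\beta$, let $\iota$ be the identity and let $g_0=g$. On $\beta$ we proceed as follows.
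\begin{itemize}
\item The map $\iota$ sends $\beta$ diffeomorphically onto the arc $\ell_1\cup\gamma\cup\ell_2\subset V^\circ$.
\item Choose a smooth embedded arc $\lambda\subset\C$ from $\Delta_1$ to $\Delta_2$ which meets $\bigcup_i\Delta_i$ only at its ends. The function $g_0$ moves first in $\Delta_1$, then once along $\lambda$, and then in $\Delta_2$. It passes the midpoint of $\lambda$ at $q$, with nonzero speed.
\end{itemize}
Then $\iota$ is an injective immersion with image $T_0$. The map $(f,g_0)$ is also an injective immersion of $T$. Indeed, it equals $X$ on $U_{r_1}$, the function $g_0$ separates the points of each fibre of $f$ over $[r_1,r_2]$, and $dg_0\ne0$ at the only point $q$ of the arcs where $df=0$.

By Theorem \ref{th:mergelyan}, approximate $\iota$ and $g_0$ by holomorphic maps $\tilde\iota$ and $\tilde g$, so closely that $\tilde\iota$ and $(f,\tilde g)$ embed a neighborhood of $T$ into $V^\circ$ and $\C^2$, respectively. As $f$ is proper, this neighborhood contains $f^{-1}(\Omega)$ for a sufficiently thin open regular neighborhood $\Omega$ of $K$, which is a Jordan domain. Put
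\[
W=\tilde\iota\big(f^{-1}(\Omega)\big),\qquad X_1=(f,\tilde g)\circ\tilde\iota^{\,-1}.
\]
Property (a.2) is clear. All critical values of $f$ lie in $K$, so $f^{-1}(\Omega)$ deformation retracts onto $T$. Moreover, $\tilde\iota|_T$ is homotopic in $V$ to the homotopy equivalence $\iota:T\to V$. Hence $W\hookrightarrow V$ is a homotopy equivalence. Finally, $\tilde\iota$ is as close as we wish to the identity on $U_{r_1}$. Therefore $M\subset\tilde\iota(U_{r_1})$, the map $\tilde\iota^{\,-1}$ is close to the identity on $M$, and $\tilde\iota(U_{r-\xi})\subset M^\circ$. This gives (a.1) and (a.3).

\medskip
\noindent{\bf Step 2: the shear.} Let $\varphi:\Omega\to\D(1)$ be a Riemann map. Choose $\rho<1$ such that the function
\[
u=(\varphi\circ f_1)/\rho
\]
has modulus less than $1$ on $M$ and at all its critical points. Fix $t\in(1,1/\rho)$. By (a.1) and (a.2), the sets $A=\{|u|\le1\}$ and $B=\{|u|\le t\}$ are regions with $M\subset A^\circ$ and $A\prec B\prec V$. Set
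\[
C=\max_B|g_1|,\qquad h_n=g_1+u^n .
\]
Choose $R>\max\{\hat r,C+1\}$ which is a regular value of every $|h_n|$. Then fix $n\ge2$ so large that $t^n>R+C$ and $|u|^n<\xi/2$ on $M$.

We have $|h_n|<R$ on $A$ and $|h_n|>R$ on $\partial B$. By Lemma \ref{lem:sublevel}, the component $\hat M$ of $\{|h_n|\le R\}$ containing $A$ satisfies (L.1). The map
\[
\hat X=(f_1,h_n):\hat M\to\C^2
\]
is an embedding, being $X_1$ followed by the automorphism $(z,w)\mapsto(z,w+(\varphi(z)/\rho)^n)$ of $\Omega\times\C$. It is $R$-special by means of its second component, and (a.3) gives (L.2) and (L.4). On each curve of $\partial\hat M$ we have $|h_n-u^n|\le C<|h_n|$, so $h_n$ and $u^n$ have the same winding number there. The degree of the curve is thus a positive multiple of $n$, which proves (L.3).
\end{proof}

\section{Main Theorem}\label{sec:theorem}

Iterating the lemma gives the following more precise result.

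\begin{theorem}\label{th:main}
Let $N\subset\Ncal$ be a Runge region, let $Y:N\to\C^2$ be $r$-special, and let $\epsilon>0$. There are a domain $\Mcal$ with $N\subset\Mcal\subset\Ncal$ and a proper holomorphic embedding $\Xcal:\Mcal\to\C^2$ such that:
\begin{enumerate}[{\rm ({T}.1)}]
\item $\Mcal$ is hyperbolic, and it is the image of an embedding $\Ncal\to\Ncal$ which is isotopic to the identity through embeddings,
\item $\|\Xcal-Y\|<\epsilon$ on $N$,
\item $\|\Xcal\|>r-\epsilon$ on $\Mcal-N^\circ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Remove from $\Ncal$ a closed regular neighborhood, disjoint from $N$, of a properly embedded ray. What remains is the image of $\Ncal$ under an isotopy of embeddings fixing $N$. It omits a disc, so it carries a Green function, and so do all its subdomains. Replacing $\Ncal$ by it, we may disregard hyperbolicity.

Take an exhaustion $N=V_1\subset V_2\subset\cdots$ of $\Ncal$ by elementary extensions, with $V_1\prec V_2$. Set $N_1=N$, $Y_1=Y$, $r_1=r$, $\sigma_1={\rm Id}_\Ncal$ and $\epsilon_1=\min\{\epsilon,r\}$. For $j\ge2$ we construct regions $N_j$, embeddings $Y_j:N_j\to\C^2$, diffeomorphisms $\sigma_j$ of $\Ncal$ and positive numbers $r_j,\epsilon_j$ such that:
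\begin{enumerate}[{\rm (A{$_j$})}]
\item $\sigma_j(V_j)=N_j$, and $\sigma_j$ is isotopic to $\sigma_{j-1}$ relative to $V_{j-1}$; in particular $N_{j-1}\subset N_j^\circ$,
\item $\epsilon_j<\epsilon_{j-1}/2$ and, if $j\ge3$, every holomorphic map $N_{j-1}^\circ\to\C^2$ within $2\epsilon_j$ of $Y_{j-1}$ embeds $N_{j-2}$,
\item $\|Y_j-Y_{j-1}\|<\epsilon_j$ on $N_{j-1}$,
\item $Y_j$ is $r_j$-special with $r_j>r_{j-1}+1$, and every curve of $\partial N_j$ has degree at least $2$,
\item $\|Y_j\|>r_{j-1}-\epsilon_j$ on $N_j-N_{j-1}^\circ$.
\end{enumerate}
Suppose that this has been done up to $j-1$. By the Cauchy estimates, every small $\epsilon_j$ satisfies (B$_j$). Apply Lemma \ref{lem:main} to
\[
M=N_{j-1},\quad X=Y_{j-1},\quad V=\sigma_{j-1}(V_j),\quad \xi=\epsilon_j,\quad \hat r=r_{j-1}+1 .
\]
Its hypothesis holds by $V_1\prec V_2$ if $j=2$, and by (D$_{j-1}$) otherwise. We obtain $N_j=\hat M$ and $Y_j=\hat X$ satisfying (C$_j$), (D$_j$) and (E$_j$). By (L.1), an isotopy of $\Ncal$ which is stationary on $N_{j-1}$ carries $V$ onto $N_j$. Composing it with $\sigma_{j-1}$ gives $\sigma_j$ and (A$_j$).

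Let $\Mcal=\bigcup_jN_j$. The maps $\sigma_j$, and the isotopies between them, are eventually stationary on each compact set. So $\lim\sigma_j$ is a diffeomorphism of $\Ncal$ onto $\Mcal$, and (T.1) holds.

By (B$_j$) and (C$_j$), the maps $Y_j$ converge to a holomorphic map $\Xcal:\Mcal\to\C^2$ with
\[
\|\Xcal-Y_{j-1}\|<2\epsilon_j\quad\text{on }N_{j-1},\qquad j\ge2 .
\]
This gives (T.2). By (B$_j$) it also shows that $\Xcal$ embeds every $N_j$, so $\Xcal$ is an injective immersion. Together with (E$_j$) it yields
\[
\|\Xcal\|>r_{j-1}-\epsilon_j-2\epsilon_{j+1}>r_{j-1}-\epsilon\quad\text{on }N_j-N_{j-1}^\circ .
\]
As $r_j$ increases to infinity, $\Xcal$ is proper and satisfies (T.3).
\end{proof}

To obtain the Main Theorem, apply Theorem \ref{th:main} to a closed coordinate disc $N=\{|\zeta|\le1\}$ in $\Ncal$ and the $1$-special embedding $Y=(\zeta,0)$. The last assertion of the Main Theorem follows because every open orientable surface has a complex structure.

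\section{Arbitrary initial embeddings}\label{sec:general}

This section is not needed for the Main Theorem. We recover the extension theorem of \cite[Section 4]{AL}, in which the initial embedding need not be special. Note that (T.1) makes $\Mcal$ Runge and isotopic to $\Ncal$ in the sense of that paper.

\begin{theorem}\label{th:general}
Let $N\subset\Ncal$ be a Runge region and $Y:N\to\C^2$ a holomorphic embedding with $\|Y\|>s>0$ on $\partial N$. Then $Y$ can be approximated in $\Ccal^1(N)$ by proper holomorphic embeddings $\Xcal:\Mcal\to\C^2$ of domains $\Mcal\supset N$ which satisfy {\rm (T.1)} and $\|\Xcal\|>s$ on $\Mcal-N^\circ$.
\end{theorem}

The plan is to make $Y$ special by a polynomial automorphism. Write $\widehat K$ for the polynomial hull of a compact set $K\subset\C^2$. We use one result about hulls, Stolzenberg's theorem \cite{St}: {\em if $K$ is the union of a closed ball and finitely many smooth compact curves, then $\widehat K-K$ is an analytic subset of $\C^2-K$.} It is applied much as in \cite{W2}.

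A {\em variable} is a component of a polynomial automorphism of $\C^2$. The first lemma is a known consequence of Anders\'en's method \cite{An}; we include a direct proof.

\begin{lemma}\label{lem:variable}
If $p\notin\widehat K$, there is a variable $f$ with $\max_K|f|<1<|f(p)|$.
\end{lemma}

\begin{proof}
Take a polynomial $Q$ with $\max_K|Q|<1=Q(p)$. After a small perturbation, $dQ(p)\ne0$. The component of $\{Q=1,\ dQ\ne0\}$ through $p$ is an affine algebraic curve minus a finite set, so it is unbounded. The Hamiltonian field $v=Q_w\partial_z-Q_z\partial_w$ is tangent to it and has no zeros on it. Hence finitely many flow maps of $v$, for complex times, take $p$ to a point $q$ with a coordinate of modulus greater than $\max_{x\in K}\|x\|$.

The field $Q^nv$ equals $v$ on this curve and tends to $0$ near $K$. For large $n$, the corresponding composition of its flow maps therefore takes $p$ to $q$ and is close to the identity on $K$. The Hamiltonian of $Q^nv$ is the polynomial $Q^{n+1}/(n+1)$. It is a finite sum of terms $c\,\ell^k$ with $\ell$ linear, and the Hamiltonian flow of each such term consists of polynomial shears. By the Lie--Trotter product formula, our composition is a limit of polynomial automorphisms, uniformly on $K\cup\{p\}$. A suitable multiple of a component of one of them is the required $f$.
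\end{proof}

Let $N\prec N'$, let $Y:N'\to\C^2$ be a holomorphic embedding, and let $K\supset Y(N)$ be compact. We say that a finite list of polynomials {\em confines} $N$ if
\begin{itemize}
\item each of them has modulus less than $1$ on $K$, and
\item no continuum in $Y(N')$ on which they all have modulus at most $1$ meets both $Y(N)$ and $Y(\partial N')$.
\end{itemize}
Hausdorff limits of continua are continua, so this property is stable under small perturbations of the polynomials. The next lemma shortens such a list. It adapts to shears Bishop's reduction of analytic polyhedra to special ones \cite{Bi}.

\begin{lemma}\label{lem:merge}
Suppose that $F,f_1,\dots,f_k$ confine $N$, where $F$ is nonconstant and $f_1$ is a variable. Then $F\circ S,f_2,\dots,f_k$ confine $N$ for some polynomial automorphism $S$, which can be taken arbitrarily close to the identity on $K$.
\end{lemma}

\begin{proof}
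Choose polynomial coordinates $(z,w)$ with $f_1=z$. Replace $z$ by $z+\delta w$ for a small generic $\delta$. Then $z\circ Y$ is nonconstant, and $F$, as a polynomial in $w$, has positive degree and constant leading coefficient. The shears $S_n(z,w)=(z,w+z^n)$ tend to the identity on $K$. We claim that $S=S_n$ works for all large $n$.

Otherwise, for infinitely many $n$ there is a continuum $Z_n\subset Y(N')$ joining $Y(N)$ to $Y(\partial N')$ on which $|F\circ S_n|,|f_2|,\dots,|f_k|\le1$. Pass to a subsequence converging to a continuum $Z$. By hypothesis, $Z$ has a point $x=(z_0,w_0)$ with $|z_0|>1$ or $|F(x)|>1$. The form of $F$ forces $z^n$ to be bounded on $Z_n$, uniformly in $n$. So $|z_0|\le1$, and hence $|F(x)|>1$.

The compact set $E=\{\zeta\in\C:|F(z_0,w_0+\zeta)|\le1\}$ does not contain $0$. Its complement is connected, by the maximum principle. Removing a path from $0$ to $\infty$, we find a simply connected domain $G\subset\C-\{0\}$ containing a compact neighborhood $E'$ of $E$. If $\Delta$ is a small closed ball about $x$, then $z^n\in E'$ on $Z_n\cap\Delta$ for every $n$.

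For large $n$, the continuum $Z_n$ passes near $x$ and leaves $\Delta$. It therefore contains a continuum $Z_n'\subset\Delta$ whose diameter is bounded below independently of $n$. Fix a branch of the logarithm on $G$. Being connected, $z(Z_n')$ lies in a single one of the $n$ disjoint compact sets
\[
\exp\big((\log E'+2\pi i m)/n\big),\qquad m=0,\dots,n-1,
\]
whose diameters are $O(1/n)$. A subsequential limit of $Z_n'$ is then a nondegenerate continuum in $Y(N')$ on which $z$ is constant. This is impossible, since $z\circ Y$ has finite fibres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
By enlarging $N$ slightly and using the Cauchy estimates, it suffices to approximate uniformly. Choose $s'>s$ such that $Y(\partial N)$ misses $L=\overline{\B}(s')$, and a closed ball $L'$ containing $L\cup Y(N)$ in its interior.

Attach an arc to $N$ at each boundary curve. Since $\C^2-(L\cup Y(N))$ is connected, $Y$ extends to an admissible injective immersion for which the arcs avoid $L$ and end outside $L'$. By Theorem \ref{th:mergelyan}, we may assume that $Y$ is a holomorphic embedding of a region $N'\succ N$ containing the arcs in its interior, and that $Y(N'-N^\circ)\cap L=\emptyset$.

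Put $K=L\cup Y(N)$. Its hull lies in $L'$ and equals the hull of $L\cup Y(\partial N)$. By Stolzenberg's theorem, $Y^{-1}(\widehat K)$ is analytic in each annulus of $(N')^\circ-N$. It omits the tip of the arc in that annulus, so it is discrete there. After shrinking $N'$ we thus have $Y(\partial N')\cap\widehat K=\emptyset$.

By Lemma \ref{lem:variable} and the compactness of $\partial N'$, finitely many variables $f_1,\dots,f_k$ confine $N$. Let $z$ be the first standard coordinate, and take $r>s+1$ with $|z|<r$ on $K$. Apply Lemma \ref{lem:merge} $k$ times, starting from the list $z/r,f_1,\dots,f_k$. We get a polynomial automorphism $\Theta$, as close as we wish to the identity on $K$, such that the single polynomial $(z\circ\Theta)/r$ confines $N$.

Set $X=\Theta\circ Y$. By stability, we may change $r$ slightly to make it a regular value of $|z\circ X|$. Lemma \ref{lem:sublevel} gives a region $M$ with $N\prec M\prec N'$ on which $X$ is $r$-special, and $M$ is Runge because $N$ is. The map $X$ is close to $Y$ on $N$. Since $\Theta$ is close to the identity on $L$, we have $\Theta(L)\supset\overline{\B}(s)$. As $\Theta$ is injective, $\|X\|>s$ on the compact set $M-N^\circ$. Theorem \ref{th:main}, applied to $X:M\to\C^2$ with a sufficiently small $\epsilon<1$, now gives the result.
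\end{proof}

\end{document}
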